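\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathcal N}
\newcommand{\sub}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Large tree-width forces a long chordless cycle or a large complete bipartite subgraph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from first principles, of Wei\ss{}auer's theorem that graphs with no $K_{s,s}$ subgraph and no chordless cycle of length greater than~$\ell$ have bounded tree-width. It yields the bound $(2\ell)^{8s}$.
\end{abstract}

\section{Introduction}

A graph can have large tree-width although all its small subgraphs are forests. Among chordal graphs this cannot happen, since there large tree-width is always witnessed by a clique. It is natural to ask for small witnesses in the wider class of \emph{$\ell$-chordal} graphs, in which every chordless cycle has length at most~$\ell$. For the chromatic number, cliques still suffice, by a theorem of Chudnovsky, Scott and Seymour~\cite{CSS}. For tree-width they do not, as complete bipartite graphs show.

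Bodlaender and Thilikos~\cite{BT} proved that an $\ell$-chordal graph of large tree-width has a vertex of large degree. Wei\ss{}auer~\cite{W} then determined exactly which subgraphs are unavoidable:

\begin{theorem}[\cite{W}]\label{main}
For every integer $\ell\geq4$ and every graph~$F$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F$ is bipartite;
\item[\rm(ii)] for some integer~$k$, all $\ell$-chordal graphs of tree-width at least~$k$ have a subgraph isomorphic to~$F$.
\end{enumerate}
\end{theorem}

The proof in~\cite{W} rests on the bounded-degree case, on a structure theorem for graphs without $k$-blocks, and on the theorem of K\"uhn and Osthus~\cite{KO} about induced subdivisions. A second proof follows from work of Gartland, Lokshtanov, Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{GLPPR}, who bounded the tree-width of $\ell$-chordal graphs in terms of their degeneracy. They start from a theorem on brambles and pass through clique minors to subdivided cliques. The degeneracy must then be bounded separately, by~\cite{KO}, by Bonamy et al.~\cite{BBPRTW}, or by the simpler argument of Scott, Seymour and Spirkl~\cite{SSS}. Chudnovsky and Maier~\cite{CM} recently extended the theorem to graphs with few distinct lengths of chordless cycles, using considerably more machinery.

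The proof given here needs no earlier theorem. A greedy procedure produces either a tree-decomposition of small width or a large clique minor with branch sets of small diameter. In the second case, a random selection of short paths in this minor induces a dense graph, and double counting finds~$K_{s,s}$.

The ingredients have precedents. The greedy procedure is of the kind used by Andreae~\cite{A} and by Alon, Seymour and Thomas~\cite{AST}, and for chordal partitions in~\cite{RS,HW}. The argument that minimal branch sets in an $\ell$-chordal graph have small diameter is taken from~\cite{GLPPR,BBPRTW}, and Lemma~\ref{ring} below is a form of the observation on `blob graphs' in~\cite{GLPPR}. Averaging over cycles in a subdivided clique or a clique minor appears in~\cite{W,BBPRTW}, and Korhonen and Lokshtanov~\cite{KL} use paths between random terminals to find induced minors. That large tree-width forces large clique minors is known for much wider classes~\cite{Cetal,DGM}.

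The simplification comes from two observations. First, if the diameter argument is applied \emph{within} the greedy procedure, it also bounds the sizes of the sets chosen, so that a tree-decomposition of small width can be read off directly. Second, if the paths of a random cycle are likely to be joined by edges, then so are those of a random \emph{matching}. This gives quadratically many edges on linearly many vertices. As a result we need neither a subdivided clique nor a bound on the degeneracy.

Section~\ref{sec:def} fixes terminology and Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:bounds} examines the resulting bound, and Section~\ref{sec:problems} raises two questions about it.

\section{Notation and definitions}\label{sec:def}

Graphs are finite and simple. A graph is \emph{$K_{s,s}$-free} if it has no subgraph, induced or not, isomorphic to~$K_{s,s}$. We identify paths and components with their vertex sets, and vertices with singletons.

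A set $B\sub V(G)$ is \emph{connected} if it is non-empty and $G[B]$ is connected. Its \emph{diameter} is that of~$G[B]$. Two sets of vertices \emph{touch} if they intersect or are joined by an edge.

A \emph{ring} of length $m\geq4$ is a cyclic sequence $Q_1,\dots,Q_m$ of connected sets in which two members touch if and only if they are consecutive. In particular, consecutive members may overlap. A \emph{$K_h$-model} is a family of~$h$ disjoint, pairwise touching connected sets, called \emph{branch sets}. Its \emph{diameter} is the largest diameter of a branch set.

A \emph{tree-decomposition} of~$G$ assigns to each node~$t$ of a tree a \emph{bag} $V_t\sub V(G)$, so that each edge has both ends in some bag and the nodes whose bags contain a given vertex form a non-empty subtree. The \emph{tree-width} of~$G$ is the least~$w$ for which this can be done with bags of size at most $w+1$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

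Fix $\ell\geq4$. The graph $K_{k,k}$ is $\ell$-chordal, has tree-width~$k$ and has only bipartite subgraphs, so (ii) implies~(i). For the converse, $\ell$-chordality will be used only through the following fact.

\begin{lemma}\label{ring}
An $\ell$-chordal graph has no ring of length~$>\ell$.
\end{lemma}

The argument then has two steps. The first leads from large tree-width to a model of small diameter.

\begin{lemma}\label{model}
For every integer $h\geq1$, every $\ell$-chordal graph of tree-width $\geq\ell h^2$ has a $K_h$-model of diameter~$<\ell$.
\end{lemma}

The second leads from such a model to a complete bipartite subgraph.

\begin{lemma}\label{biclique}
Let $s\geq1$ be an integer and $n:=(2\ell)^{4s-1}$. Every $\ell$-chordal graph with a $K_{2n}$-model of diameter~$<\ell$ contains $K_{s,s}$ as a subgraph.
\end{lemma}

Since $\ell(2n)^2\leq(2\ell)^{8s}$, the last two lemmas show that every $\ell$-chordal graph of tree-width at least $(2\ell)^{8s}$ contains~$K_{s,s}$, and with it every bipartite graph on at most~$s$ vertices. Thus (i) implies~(ii).

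\subsection{Proof of Lemma~\ref{ring}}

Suppose that $G$ has a ring $Q_1,\dots,Q_m$ with $m>\ell$, and choose one with $\sum_i|Q_i|$ minimum. Indices are taken modulo~$m$. Consider a shortest path in $G[Q_i]$ from a vertex touching~$Q_{i-1}$ to a vertex touching~$Q_{i+1}$. Replacing $Q_i$ by this path leaves a ring. Hence $G[Q_i]$ is this path, only its first vertex touches~$Q_{i-1}$, and only its last vertex touches~$Q_{i+1}$.

Suppose that $v\in Q_i\cap Q_{i+1}$. Then $v$ is not the first vertex of~$Q_i$, because $Q_{i+1}$ does not touch~$Q_{i-1}$. But its predecessor on~$Q_i$ then touches~$Q_{i+1}$ without being last, which is impossible. So the paths are disjoint, and the only edges between them join the last vertex of one to the first vertex of the next. Their union induces a cycle of length at least $m>\ell$, and $G$ is not $\ell$-chordal.\qed

\subsection{Proof of Lemma~\ref{model}}

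Let $G$ be an $\ell$-chordal graph with no $K_h$-model of diameter~$<\ell$. We partition $V(G)$ into connected sets $B_1,B_2,\dots$, maintaining the following property:
\begin{equation}\label{inv}
\parbox{0.82\textwidth}{for each component $C$ of $G-(B_1\cup\dots\cup B_i)$, those of the sets $B_1,\dots,B_i$ that touch~$C$ also touch each other.}
\end{equation}
This is vacuous for $i=0$. If $B_1,\dots,B_{i-1}$ do not yet cover~$G$, pick a component~$C$ of the remaining graph, and let $\N_i$ consist of those of $B_1,\dots,B_{i-1}$ that touch~$C$. Let $B_i$ be an \emph{inclusion-minimal} connected subset of~$C$ that touches every member of~$\N_i$. It exists because $C$ itself is a candidate.

Now $\N_i$ consists precisely of the earlier sets that touch~$B_i$, and the members of $\N_i\cup\{B_i\}$ touch pairwise. A component of $C-B_i$ touches no chosen set outside this family, and the other components do not touch~$B_i$. So (\ref{inv}) is preserved.

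\medskip
\emph{Claim:} Every $B_i$ has diameter~$<\ell$.

\begin{proof}[Proof of Claim]
Let $u,v$ be vertices at maximum distance in~$G[B_i]$, let $P$ be a shortest $u$-$v$-path in $G[B_i]$, and suppose that $P$ has length~$\geq\ell$. The set $B_i\setminus\{u\}$ is connected, since shortest paths in $G[B_i]$ from~$v$ to vertices other than~$u$ avoid~$u$. By minimality, some $A_u\in\N_i$ touches no vertex of~$B_i$ except~$u$. Likewise, some $A_v\in\N_i$ touches no vertex of~$B_i$ except~$v$. As $A_u$ and~$A_v$ touch, the vertices of~$P$, followed by $A_v$ and~$A_u$, form a ring of length~$>\ell$. This contradicts Lemma~\ref{ring}.
\end{proof}

By the claim and our assumption on~$G$, the model $\N_i\cup\{B_i\}$ has fewer than~$h$ branch sets. Fix $x\in B_i$ and, for each $A\in\N_i$, take a path of length~$<\ell$ in $G[B_i]$ from~$x$ to a vertex touching~$A$. By minimality, $x$ and these paths cover~$B_i$. Hence $|B_i|\leq\ell h$ for every~$i$, and each of the sets
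\[
V_i:=B_i\cup\bigcup\N_i
\]
has at most $\ell h^2$ vertices.

It remains to arrange these sets in a tree. Join each index $i\geq2$ to the largest~$j$ with $B_j\in\N_i$, or to $j=1$ if $\N_i$ is empty. Any other member of~$\N_i$ precedes~$B_j$ and touches it, and so belongs to~$\N_j$. Thus $V_i\setminus B_i\sub V_j$. Moreover, $B_i$ meets no earlier bag, and $V_i$ contains all neighbours of~$B_i$ in earlier sets. By induction on~$i$, the bags $V_1,\dots,V_i$ therefore form a tree-decomposition of $G[B_1\cup\dots\cup B_i]$. So $G$ has tree-width~$<\ell h^2$.\qed

\subsection{Proof of Lemma~\ref{biclique}}

Let $X$ consist of one vertex from each of the $2n$ branch sets. For every unordered pair of distinct $x,y\in X$, fix an $x$-$y$-path $P^{xy}$ on at most $2\ell$ vertices within the union of their two branch sets. Paths belonging to disjoint pairs are disjoint.

Now enumerate $X$ as $x_1,\dots,x_{2n}$ uniformly at random. By symmetry, the probability~$p$ that $P^{x_ax_b}$ touches $P^{x_cx_d}$ is the same for any four distinct indices $a,b,c,d$. Whatever the enumeration, consecutive members of the cyclic sequence
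\[
P^{x_1x_2},\ P^{x_2x_3},\ \dots,\ P^{x_\ell x_{\ell+1}},\ P^{x_{\ell+1}x_1}
\]
touch, so by Lemma~\ref{ring} two non-consecutive members touch as well. There are $(\ell+1)(\ell-2)/2<\ell^2/2$ non-consecutive pairs, and each touches with probability~$p$. Hence $p>2/\ell^2$.

Next consider the $n$ disjoint paths
\[
P^{x_1x_2},\ P^{x_3x_4},\ \dots,\ P^{x_{2n-1}x_{2n}}.
\]
The expected number of touching pairs among them is $p\binom n2$. Fix an enumeration with at least this many, and let $H$ be the subgraph induced by these~$n$ paths. Then $H$ has at most $N:=2\ell n$ vertices, and its number of edges satisfies
\begin{equation}\label{dense}
e(H)\geq p\binom n2>\frac{n^2}{2\ell^2}=\frac{N^2}{8\ell^4}.
\end{equation}

We finish with the double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Add isolated vertices to~$H$ until it has exactly $N=(2\ell)^{4s}$ vertices. By~(\ref{dense}), its average degree~$d$ satisfies $d>4N^{1-1/s}\geq2s$. By convexity,
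\[
\sum_{v\in V(H)}\binom{d_H(v)}{s}\geq N\binom ds\geq\frac{N(d/2)^s}{s!}>\frac{2^sN^s}{s!}\geq s\binom Ns .
\]
The sum on the left counts each set of~$s$ vertices once for each of its common neighbours. So some such set has at least~$s$ common neighbours, which gives a copy of~$K_{s,s}$.\qed

\section{The size of the bound}\label{sec:bounds}

Nothing in this section is needed for Theorem~\ref{main}. Let $k(\ell,s)$ be the least integer exceeding the tree-width of every $K_{s,s}$-free $\ell$-chordal graph. We have shown that $k(\ell,s)\leq(2\ell)^{8s}$, which for fixed~$s$ is a polynomial in~$\ell$. A standard random construction shows that its degree has the right order of magnitude.

\begin{proposition}\label{lower}
For every $s\geq2$ and all sufficiently large~$\ell$, we have $k(\ell,s)\geq\ell^{s/3-1}$.
\end{proposition}

\begin{proof}
Take the random graph on $N:=\lceil\ell^{s/3}\rceil$ vertices with edge probability $q:=N^{-2/s}$, and let $a:=\lceil\ell/2\rceil$. The expected number of copies of~$K_{s,s}$ is at most $\binom Ns^2q^{s^2}\leq1/4$. The expected number of independent sets of size~$a$ is at most $(Ne^{-q(a-1)/2})^a$. This tends to~$0$ as $\ell\to\infty$, because $qa$ has order~$\ell^{1/3}$. So some outcome contains neither. It is $\ell$-chordal, since a chordless cycle of length~$>\ell$ has an independent set of size~$a$. Its chromatic number is at least~$N/\ell$, so its tree-width is at least $N/\ell-1$.
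\end{proof}

When $\ell$ is fixed instead, the final double count can be replaced by the following special case of a theorem of Hunter, Milojevi\'c, Sudakov and Tomon.

\begin{theorem}[\cite{HMST}]\label{hereditary}
For every $\ell\geq2$ there is a positive integer~$c$ such that, for all~$s$ and~$N$, every $K_{s,s}$-free graph on at most~$N$ vertices with no chordless cycle of length~$2\ell$ has at most $(cs)^cN^{3/2}$ edges.
\end{theorem}

This recovers the polynomial bound of Bonamy et al.

\begin{corollary}[\cite{BBPRTW}]
For fixed $\ell\geq4$, the function $k(\ell,s)$ is bounded by a polynomial in~$s$.
\end{corollary}

\begin{proof}
The derivation of~(\ref{dense}) is valid for every integer $n\geq\ell$. Take $n:=(8\ell^4(cs)^c)^2$, with $c$ as in Theorem~\ref{hereditary}. Then $e(H)>(cs)^cN^{3/2}$. Being an induced subgraph of an $\ell$-chordal graph, $H$ must contain~$K_{s,s}$. Lemma~\ref{model} now gives $k(\ell,s)\leq4\ell n^2$.
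\end{proof}

\section{Open problems}\label{sec:problems}

We chose the constants for ease of calculation, and a gap remains between the exponents $s/3-1$ and~$8s$. We do not know the answers to the following questions.
\begin{enumerate}
\item For fixed $s\geq2$, does $\log k(\ell,s)/\log\ell$ converge as $\ell\to\infty$, and if so, to what?
\item In particular, how long a chordless cycle must a $K_{2,2}$-free graph of tree-width~$k$ contain?
\end{enumerate}

\end{document}
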